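\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Luzin's problems in higher dimensions]{Luzin's problems on Fourier convergence and homeomorphisms in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$. We show that a real continuous function on $\T^d$ which is not constant on any ball can be brought into the Wiener algebra by a homeomorphism. We also show that for every continuous $f$ on a closed $d$-dimensional Riemannian manifold there is a volume-preserving homeomorphism $h$ such that the eigenfunction expansion of $f\circ h$ converges uniformly. These results address the multidimensional versions of two problems of Luzin.
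\end{abstract}
\maketitle

\section{Introduction}

How much can a change of variable do for the Fourier series of a function of several variables? In one variable the subject begins with the following result \cite{P14,B35}.

\begin{thm}[P\'al--Bohr]\label{thm:PB}
Every real continuous function on the circle has a uniformly convergent Fourier series after composition with a suitable homeomorphism.
\end{thm}

Luzin asked whether this can be strengthened in either of two directions (see \cite[chapter 4, \S12]{B64} and \cite{KO23}). Can the homeomorphism be absolutely continuous? Can the convergence be absolute, so that the composition lies in the Wiener algebra $A$ of functions with $\|g\|_A=\sum|\widehat g(k)|<\infty$? On the circle both answers are known. Olevski\u\i\ \cite{O81} showed that the second is negative, and Kozma and Olevski\u\i\ \cite{KO22} showed that the first is positive.

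Less is known for $d\ge2$. Saakyan \cite{S98} extended theorem \ref{thm:PB} to rectangular partial sums on $\T^d$. Lebedev and Olevski\u\i\ \cite{LO18} showed that a homeomorphism can turn any continuous function on $\T^d$ into a multiplier of $l^p(\mathbb Z^d)$ for all $1<p<\infty$. The endpoint $p=1$ is the Wiener algebra, and they asked \cite[\S5, item 2]{LO18} whether it can be reached for real functions when $d\ge2$. We show that it can, under a nondegeneracy condition.

\begin{thm}\label{thm:A}
Let $d\ge2$ and let $f\in C(\T^d)$ be real and not constant on any ball. Then there is a homeomorphism $h$ of $\T^d$ such that the Fourier series of $f\circ h$ converges absolutely.

Further, one may require either that $\|f\circ h\|_A\le C(d)\|f\|_\infty$, or that $h$ be arbitrarily close to the identity.
\end{thm}

The condition says only that the level sets of $f$ have empty interior. Nothing is assumed about the modulus of continuity or the number of oscillations. We do not know whether the condition can be dropped, so this part of the question in \cite{LO18} stays open. For a completely arbitrary real continuous $f$ the proof gives $f=G\circ\pi$, where $G\in A$ and $\pi$ is a uniform limit of homeomorphisms.

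Luzin's first problem we solve for every continuous function, with a homeomorphism which does not distort the measure at all, and not only on the torus. Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$. Fix an orthonormal basis $(e_n)$ of $L^2(M)$ with $-\Delta e_n=\lambda_n^2e_n$ and $0\le\lambda_1\le\lambda_2\le\dotsb$. We write $\omega_f$ for the modulus of continuity of a function or a map $f$.

\begin{thm}\label{thm:U}
For every $f\in C(M)$, real or complex, there is a volume-preserving homeomorphism $h$ of $M$ such that $\sum_n\langle f\circ h,e_n\rangle e_n$ converges uniformly. On $\T^d$ one may choose $h$ so that both the spherical and the rectangular partial sums of $f\circ h$ converge uniformly.

Further, $h$ and $h^{-1}$ can be taken H\"older of every order less than $1$. If $\int_0^1\omega_f(t)^{2/d}\,dt/t<\infty$ then $h$ can be taken to be a $C^1$ diffeomorphism.
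\end{thm}

For spherical sums and for eigenfunction expansions we know of no earlier result of this kind, even with arbitrary homeomorphisms. The Lebesgue constants of spherical sums of radius $R$ grow like $R^{(d-1)/2}$, against $\log R$ on the circle, so far more cancellation is required. In high dimensions even $C^1$ functions may have divergent expansions. We do not know whether, for general $f$, the map $h$ can have derivatives in $L^p$, as it does in \cite{KO22}.

The two proofs are independent of one another, and both are sketched in \S\ref{sec:sketch}. Theorem \ref{thm:A} is proved in \S\S\ref{sec:walls}--\ref{sec:abs} and theorem \ref{thm:U} in \S\S\ref{sec:signs}--\ref{sec:remove}.

\section{A sketch of the proofs}\label{sec:sketch}

For theorem \ref{thm:A}, suppose that $F=f\circ H$ is within $\eps$ of some $G\in A$. We want to reduce the error by a fixed factor, changing $G$ by only $O(\eps)$ in the norm of $A$. This takes two moves.

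The first move drags thin fingers of slightly higher and slightly lower values of $F$ into every cube of a very fine grid. The error stays $O(\eps)$, but now it vanishes in every cube. This move is impossible on the circle, where it would create new oscillations.

The second move squeezes the sets where the error is large into thin neighbourhoods of a system of walls. As the zeros are dense, points travel too little for $G$ to notice. If the walls are in general position, a Riesz product of the kind introduced by Drury \cite{D70} gives a function of bounded $A$-norm which is near $1$ on the walls and near $0$ away from them. From such functions we build an approximation of the error. The walls are relatives of the Helson curves and surfaces of Kahane \cite{K68} and M\"uller \cite{M84}.

It remains to make the homeomorphisms and their inverses converge. For this we alternate between fingers which are short in the domain of $H$ and fingers which are short in its range. The latter exist because $f$ is not constant on any ball.

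For theorem \ref{thm:U} we follow the strategy of \cite{KO22}: start from a random homeomorphism and fix it one scale at a time, keeping the partial sums of $\E(f\circ h)$ under control. Both of its ingredients have to be replaced.

Our random homeomorphism is a composition of small incompressible vortices at all scales, arranged so that averaging over it gains many derivatives. Fixing one scale changes the expectation by a sum of independent, mean zero, smooth bumps.

To select these bumps we use the recent solution of Koml\'os' conjecture by Guo, Fang and Lu \cite{GFL26}. The conjecture is discussed in \cite{KO22}, where it is noted that its statement would not suffice. Its proof, however, yields a version which does. As a result we need no pointwise estimates on Dirichlet kernels away from the diagonal, and orthogonality takes their place.

\section{Thin walls}\label{sec:walls}

In this section and the next, $\T^d=\R^d/\mathbb Z^d$, functions are real and continuous unless stated otherwise, and constants depend only on $d$. Boxes and cubes are parallel to the axes. When $1/r$ is an integer, the \emph{$r$-cubes} are the open cubes of the standard grid of mesh $r$. For a homeomorphism $\psi$ we write $|\psi|=\max_x\dist(\psi(x),x)$. We use $d\ge2$ through the following standard fact.
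\begin{itemize}
\item[(T)] If $V\subseteq\T^d$ is open and connected, then every injection of a finite subset of $V$ into $V$ extends to a homeomorphism of $\T^d$ which is the identity outside a compact subset of $V$.
\end{itemize}

\begin{lem}\label{lem:walls}
Let $K\subset U\subset\T^d$ with $K$ compact and $U$ open, and let $r,\eta>0$. There are finitely many disjoint open boxes $R_i$ of diameter less than $r$, with $K\subseteq\bigcup\overline{R_i}\subseteq U$, and a function $g$ such that
\begin{equation}\label{eq:g}
0\le g\le1,\qquad\|g\|_A\le C(\eta),\qquad g\le\eta\text{ outside }U,
\end{equation}
and $g>1-\eta$ on $\bigcup\partial R_i$.
\end{lem}

The point is that $C(\eta)$ does not depend on $K$, $U$ or $r$.

\begin{proof}
Let $\ell<\min\{1,r,\dist(K,\T^d\setminus U)\}/(100d)$. Cover $K$ by open cubes $Q_1,\dots,Q_N$ of side $\ell$, each meeting $K$. Perturbing their centres $z_j$, we may assume that for every $a\in\{1,\dots,d\}$ the points
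\[
z_\nu=\sum_j\nu_jz_j,\qquad\nu\in\{-1,0,1\}^N,
\]
have distinct $a$-th coordinates.

Cut $Q_i$ along the hyperplanes carrying the faces of the cubes which meet it. Each piece is, for every $j$, either contained in $Q_j$ or disjoint from it. Keep the pieces of $Q_i$ which are disjoint from $Q_1,\dots,Q_{i-1}$. These are our boxes. Every point $x$ on the boundary of a box satisfies, for some $j$, some $a$ and some sign,
\begin{equation}\label{eq:wall}
x_a=(z_j)_a\pm\ell/2,\qquad|x_b-(z_j)_b|\le2\ell\quad\forall b\ne a.
\end{equation}

Fix $a$. Let $T(t)=\max\{1-|t|,0\}$ and
\[
\Phi(x)=T(x_a/w)\prod_{b\ne a}T(x_b/4\ell),
\]
where $w<\ell$ is so small that the functions $\Phi(\cdot-z_\nu)$ have disjoint supports. Define $s\in(0,\frac12)$ by $2ds^2=2^{-d}$, write $|\nu|=\sum|\nu_j|$, and consider the complex functions
\[
\Phi_t(x)=\sum_\nu s^{|\nu|}e^{it\sum\nu_j}\Phi(x-z_\nu).
\]
Their Fourier coefficients are $\widehat\Phi(k)\prod_j(1+2s\cos(t-2\pi k\cdot z_j))\ge0$, so $\|\Phi_t\|_A=\Phi_t(0)=1$. Hence
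\[
\Theta_a(x)\coloneqq\frac1{2\pi s}\int_0^{2\pi}\Phi_t(x)e^{-it}\,dt=\sum_{\nu:\,\sum\nu_j=1}s^{|\nu|-1}\Phi(x-z_\nu)
\]
has $\|\Theta_a\|_A\le1/s$. Every $\nu$ in this sum is a unit vector or has $|\nu|\ge3$, so
\[
0\le\Theta_a-\sum_j\Phi(\cdot-z_j)\le s^2.
\]

Let $\Theta$ be the sum, over $a$ and over both signs, of the translates of $\Theta_a$ by $\pm\ell/2$ in the $a$-th coordinate. Then $0\le\Theta\le\|\Theta\|_A\le2d/s$. At the points \eqref{eq:wall} we have $\Theta\ge2^{1-d}$, while outside $U$ we have $\Theta\le2^{-d}$. Take a polynomial $p:[0,2d/s]\to[0,1]$ with $p\le\eta$ on $[0,2^{-d}]$ and $p>1-\eta$ on $[2^{1-d},2d/s]$. Since $A$ is a Banach algebra, $g=p(\Theta)$ is as required.
\end{proof}

\begin{lem}\label{lem:push}
Let $K\subset U$ and $\eta$ be as above, and assume that no $r$-cube is contained in $U$. Then there are a homeomorphism $\psi$ with $|\psi|\le Cr$, equal to the identity outside $U$, and a function $g$ satisfying \eqref{eq:g}, such that $g\ge1-\eta$ on $\psi(K)$.
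\end{lem}

\begin{proof}
Take an open $V$ with $K\subset V\subset\overline V\subset U$ and apply lemma \ref{lem:walls} to $\overline V$ and $U$. In each box $R_i\subseteq V$ pick a point $p_i$ which lies in some $r$-cube $Q$, and let $V_i$ be the component of $V\cap Q$ containing it. Since $Q$ is connected and $Q\not\subseteq V$, the set $V_i$ has a boundary point outside $V$. Hence $V_i\setminus K$ is open and nonempty, and we may pick distinct points $q_i\in V_i\setminus K$.

Any two of the $V_i$ are equal or disjoint. By (T) there is a homeomorphism $\psi_1$ which preserves each $V_i$, is the identity elsewhere, and takes $q_i$ to $p_i$. The compact set $\psi_1(K)$ lies in $V\subseteq\bigcup\overline{R_i}$ and misses a point $p_i$ of every box (for $R_i\not\subseteq V$ take any $p_i\in R_i\setminus V$).

Define $\psi_2$ on $\overline{R_i}$ by
\[
p_i+t(y-p_i)\mapsto p_i+t^\kappa(y-p_i),\qquad y\in\partial R_i,\ t\in[0,1],
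\]
and as the identity outside the boxes. For small $\kappa>0$ it carries $\psi_1(K)$ into the open set $\{g>1-\eta\}$. Take $\psi=\psi_2\circ\psi_1$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $\|u\|_\infty\le1$ and assume that $u$ has a zero in every $r$-cube. Then for every $n\in\mathbb N$ there are a homeomorphism $\psi$ and a function $g$ with
\[
|\psi|\le Cnr,\qquad\|g\|_A\le C(n),\qquad\|u\circ\psi-g\|_\infty\le3/n.
\]
\end{lem}

\begin{proof}
Let $u_0=u$. For $k=0,\dots,n-1$ apply lemma \ref{lem:push} with $\eta=1/n$, $U=\{u_k>k/n\}$ and $K=\{u_k\ge(k+1)/n\}$. Denote the result by $\psi_k$ and $g_k$, and put $u_{k+1}=u_k\circ\psi_k^{-1}$. The zero set never changes, so the lemma does apply. For $v=u_{k+1}$ we have
\begin{equation}\label{eq:levels}
g_k\le\tfrac1n\text{ on }\{v\le\tfrac kn\},\qquad g_k\ge1-\tfrac1n\text{ on }\{v\ge\tfrac{k+1}n\}.
\end{equation}
Next repeat the whole procedure with $-u_n$, obtaining functions $g_k'$.

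Each homeomorphism used after $\psi_k$ moves only points where the current function is negative, or only points where it exceeds $(k+1)/n$. It therefore preserves both sets in \eqref{eq:levels}. So the final function $v=u\circ\psi$ satisfies \eqref{eq:levels} for all $k$, and similarly for $-v$ and $g_k'$.

It follows that $\frac1n\sum g_k$ differs from $\max\{v,0\}$ by at most $2/n$ everywhere, and by at most $1/n$ where $v\le0$. The same holds for $\frac1n\sum g'_k$ and $-v$. Take $g=\frac1n\sum(g_k-g_k')$.
\end{proof}

\section{Absolute convergence}\label{sec:abs}

To apply lemma \ref{lem:approx} to an error $F-G$ we must first create zeros. This is hopeless where $G$ lies above a pronounced local maximum of $F$, and the following notion excludes that situation.

\begin{defn*}
We say that $G$ is \emph{$(\eps,\ell)$-inside} $F$ if every $x$ lies on a path of diameter at most $\ell$ along which $|F-F(x)|\le7\eps$, and on which $F$ takes both a value above $G(x)+\eps$ and a value below $G(x)-\eps$.
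\end{defn*}

Note that this implies $\|F-G\|_\infty\le6\eps$.

\begin{lem}\label{lem:compress}
Assume that the oscillation of $F$ on every $r$-cube exceeds $14\eps$. Then there is an $\widetilde F$ with $\|\widetilde F-F\|_\infty\le3\eps$ such that every $G$ with $\|G-\widetilde F\|_\infty\le\eps$ is $(\eps,2dr)$-inside $F$.
\end{lem}

\begin{proof}
Let $O^\pm$ be the set of $x$ from which there starts a path of diameter less than $dr$, along which $|F-F(x)|<7\eps$, and at whose end $\pm(F-F(x))>6\eps$. These two sets are open. They cover $\T^d$: a closed grid cube containing $x$ has a point where $|F-F(x)|>7\eps$, and we may follow the segment towards it until $|F-F(x)|$ first equals $6.5\eps$.

Take a continuous $s:\T^d\to[-1,1]$ with $s=1$ outside $O^-$ and $s=-1$ outside $O^+$, and put $\widetilde F=F+3\eps s$. If $x\in O^+\cap O^-$ then $|G(x)-F(x)|\le4\eps$, and we join the two paths. If $x\notin O^-$ then $2\eps\le G(x)-F(x)\le4\eps$, and the upward path alone suffices, the low value being $F(x)$ itself. The case $x\notin O^+$ is symmetric.
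\end{proof}

\begin{lem}\label{lem:fingers}
Let $G$ be $(\eps,\ell)$-inside $F$ and let $Y^+$, $Y^-$ be disjoint finite sets. Then there is a homeomorphism $\tau$ such that
\[
|\tau|\le C_0\ell,\qquad\|F\circ\tau-G\|_\infty\le C_0\eps,\qquad\pm(F\circ\tau-G)>\eps\text{ on }Y^\pm.
\]
\end{lem}

\begin{proof}
Using shifted grids, cover $\T^d\times\R$ by open sets $Q\times I$, where $\operatorname{diam}Q\le C\ell$ and $I$ is an interval of length at most $C\eps$, with two properties. The cover splits into at most $C$ families of disjoint sets; and the product of any set of diameter at most $\ell$ with any interval of length $14\eps$ lies in one of its members. Pull the cover back by $x\mapsto(x,F(x))$, and call the components of the resulting sets \emph{cells}.

The path through $y\in Y^\pm$ lies in some cell, which we assign to $y$. This cell contains an open set of points $y^*$ with $\pm(F(y^*)-G(y))>\eps$. Choose one for each $y$, so that all the points $y$ and $y^*$ are distinct.

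Now treat the families one after another. In each cell of the current family use (T) to take every $y$ assigned to it to $y^*$, fixing the current positions of all other points of $Y^+\cup Y^-$. Each round moves points by at most $C\ell$ and changes their value of $F$ by at most $C\eps$. Let $\tau$ be the composition of the rounds.
\end{proof}

Fix an integer $n\ge120(C_0+1)$, and a constant $C_1\ge d$ such that lemma \ref{lem:approx} with this $n$ gives $|\psi|\le C_1r$.

\begin{defn*}
We say that $F$ \emph{$(\eps,r)$-oscillates around} $G$ if $\|F-G\|_\infty\le C_0\eps$, if $\omega_G(C_1r)\le\eps/40$, and if in every $r$-cube $F-G$ takes both a value above $\eps$ and a value below $-\eps$.
\end{defn*}

Thus if $G$ is $(\eps,\ell)$-inside $F$, then for every small enough $r$ lemma \ref{lem:fingers} provides a $\tau$ such that $F\circ\tau$ $(\eps,r)$-oscillates around $G$.

\begin{lem}\label{lem:correct}
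Let $F$ $(\eps,r)$-oscillate around $G\in A$, and let $\|\widetilde F-F\|_\infty\le\eps$. Then there are $\psi$ and $G'$ with
\[
|\psi|\le C_1r,\qquad\|G'-G\|_A\le C\eps,\qquad\|\widetilde F\circ\psi-G'\|_\infty\le\eps/20.
\]
\end{lem}

\begin{proof}
The function $u=\widetilde F-G$ changes sign in every $r$-cube and $|u|\le(C_0+1)\eps$. Lemma \ref{lem:approx} gives $\psi$ and $g$ with $\|g\|_A\le C\eps$ and $\|u\circ\psi-g\|_\infty\le\eps/40$. Put $G'=G+g$ and note that
\[
\widetilde F\circ\psi-G'=(u\circ\psi-g)+(G\circ\psi-G).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
Let $F$ $(\eps,r)$-oscillate around $G\in A$. Then there are $r'\le r/2$, $\psi$ and $G'$, with $|\psi|\le Cr$ and $\|G'-G\|_A\le C\eps$, such that $F\circ\psi$ $(\eps/20,r')$-oscillates around $G'$.
\end{lem}

\begin{proof}
Let $\eps'=\eps/20$. The oscillation of $F$ on each $r$-cube exceeds $2\eps-\eps/40>14\eps'$. Take $\widetilde F$ from lemma \ref{lem:compress} with $\eps'$, and then $\psi_1$ and $G'$ from lemma \ref{lem:correct}. The function $G'\circ\psi_1^{-1}$ is within $\eps'$ of $\widetilde F$, so it is $(\eps',2dr)$-inside $F$. Hence $G'$ is $(\eps',2dr+2C_1r)$-inside $F\circ\psi_1$. Choose a small $r'$, apply lemma \ref{lem:fingers}, and put $\psi=\psi_1\circ\tau$.
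\end{proof}

Iterating lemma \ref{lem:step} makes the inverses of the homeomorphisms converge, but perhaps not the homeomorphisms themselves. The next lemma takes care of both.

\begin{lem}\label{lem:phase}
Let $f$ be as in theorem \ref{thm:A}. Let $H$ be a homeomorphism and let $G\in A$ be such that $G\circ H^{-1}$ is $(\eps,\ell)$-inside $f$. Then for every $\delta>0$ there are $\eps',\ell'\in(0,\delta]$, a homeomorphism $H'=\tau\circ H\circ\psi$ and a function $G'$ such that $G'\circ H'^{-1}$ is $(\eps',\ell')$-inside $f$ and
\[
|\tau|\le C_0\ell,\qquad|\psi|\le\delta,\qquad\|G'-G\|_A\le C\eps,\qquad\omega_{H'^{-1}}(C_0\ell')\le3\delta.
\]
\end{lem}

\begin{proof}
Take $r$ small, depending on $\delta$, $\eps$ and $G$, and pick two points in every $r$-cube. Apply lemma \ref{lem:fingers} to $f$, to $G\circ H^{-1}$, and to the images of these points under $H$. We get $\tau$ such that $F=f\circ\tau\circ H$ $(\eps,r)$-oscillates around $G$.

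With $\tau$ known, choose a mesh $\rho$ so small that $\ell'=2d\rho$ satisfies $\ell'\le\delta$ and $\omega_{(\tau\circ H)^{-1}}(C_0\ell')\le\delta$. Since $f$ is not constant on any $\rho$-cube, there is a $k$ such that $\eps'=20^{-k-1}\eps\le\delta$ and the oscillation of $f$ on every $\rho$-cube exceeds $14\eps'$. Let $\widetilde f$ be given by lemma \ref{lem:compress} for $f$, $\rho$ and $\eps'$.

Apply lemma \ref{lem:step} $k$ times. Summing geometric series, we get $\psi_1$ and $G_1$ with $|\psi_1|\le Cr$ and $\|G_1-G\|_A\le C\eps$, such that $F\circ\psi_1$ $(20\eps',r')$-oscillates around $G_1$ for some $r'\le r$. Now apply lemma \ref{lem:correct} with $\widetilde F=\widetilde f\circ\tau\circ H\circ\psi_1$, obtaining $\psi_2$ and $G'$, and put $\psi=\psi_1\circ\psi_2$.

We have $\|\widetilde f-G'\circ H'^{-1}\|_\infty\le\eps'$, so $G'\circ H'^{-1}$ is $(\eps',\ell')$-inside $f$. Also $|\psi|\le Cr\le\delta$. Finally $H'^{-1}$ is within $\delta$ of $(\tau\circ H)^{-1}$, which gives the last inequality.
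\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
Let $H_0$ be the identity and let $G_0$ be the constant $\frac12(\max f+\min f)$. It is $(\eps_0,\ell_0)$-inside $f$ with $\eps_0=\frac13(\max f-\min f)$ and $\ell_0=d$. Fix $\gamma>0$. Given $H_m$, $G_m$, $\eps_m$ and $\ell_m$, choose $\delta_m\le\gamma2^{-m}$ with $\omega_{H_m}(\delta_m)\le\gamma2^{-m}$, and let lemma \ref{lem:phase} with $\delta=\delta_m$ define the next quadruple. Since $H_{m+1}=\tau\circ H_m\circ\psi$, we have, in the uniform distance,
\begin{align*}
\dist(H_{m+1},H_m)&\le C_0\ell_m+\omega_{H_m}(\delta_m),\\
\dist(H_{m+1}^{-1},H_m^{-1})&\le\delta_m+\omega_{H_m^{-1}}(C_0\ell_m).
\end{align*}
For $m\ge1$ both bounds are at most $C\gamma2^{-m}$. Hence $H_m$ and $H_m^{-1}$ converge uniformly, and $h=\lim H_m$ is a homeomorphism. The $G_m$ converge in $A$ and $\|f\circ H_m-G_m\|_\infty\le6\eps_m\to0$. So $f\circ h\in A$, and
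\[
\|f\circ h-G_0\|_A\le C(\eps_0+\gamma),\qquad|h|\le C(\ell_0+\gamma).
\]
Taking $\gamma=\eps_0$ gives $\|f\circ h\|_A\le C\|f\|_\infty$. To make $|h|$ small instead, apply lemma \ref{lem:compress} to $f$ with a fine grid, and start from a trigonometric polynomial $G_0$ close to $\widetilde f$. Then $\ell_0$ is as small as we wish.
\end{proof}

\begin{rmk*}
For an arbitrary non-constant real $f\in C(\T^d)$, start from the same constant $G_0$, apply lemma \ref{lem:fingers} once and then lemma \ref{lem:step} infinitely many times. The resulting $H_m^{-1}$ converge uniformly to a map $\pi$, the $G_m$ converge in $A$ to some $G$, and $f=G\circ\pi$. This is the representation mentioned after theorem \ref{thm:A}.
\end{rmk*}

\section{Choosing signs}\label{sec:signs}

We turn to theorem \ref{thm:U}. The first lemma is the core of the proof of Koml\'os' conjecture \cite{GFL26}, in the form given by Karingula and Lovett \cite[lemma 1.4]{KL26}. They state it for finitely supported measures. We need it for densities, so we recall their argument.

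\begin{lem}\label{lem:KL}
Let $p$ be a probability density on $\R^D$ with mean $\mu$, and let $v_1,\dots,v_n$ satisfy $\|p(\cdot+6v_i)-p\|_1\le\frac23$. Then there are signs such that $\mu+\sum\pm v_i\in\conv\{p>0\}$.
\end{lem}

\begin{proof}
We use induction on $n$, allowing $p$ to be a density on $\R^D\times\{0,1\}^m$ for any $m$. For $n=0$ this is the fact that the mean of a probability measure carried by a set lies in the convex hull of that set.

For $n\ge1$ let $p'(x,0)$ and $p'(x,1)$ be half the larger and half the smaller of the numbers $p(x\pm3v_n)$. Then $p'$ is a probability density with mean $(\mu,\beta)$, where $\beta\ge\frac13$. Sorting two numbers is an $l^1$ contraction, so $p'$ satisfies the assumption for $v_1,\dots,v_{n-1}$. Hence for some $z=\mu+\sum_{i<n}\pm v_i$ the point $(z,\beta)$ is a convex combination of points where $p'>0$.

In this combination each $(x,0)$ can be replaced by at least one of the points $x\pm3v_n$, and each $(x,1)$ by either of them, so as to land in $\{p>0\}$. Thus $z+tv_n\in\conv\{p>0\}$ for all $t$ in an interval $[a-3\beta,a+3\beta]$ with $|a|\le2$. This interval contains $1$ or $-1$.
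\end{proof}

The next lemma combines the Koml\'os bound with a Gaussian gain of the type found by Banaszczyk \cite{B98}. Verifying the assumption of lemma \ref{lem:KL} through Fisher information also goes back to \cite{GFL26}. For related statements see \cite[proposition 3.2]{AS26} and \cite{E26}.

\begin{lem}\label{lem:balance}
Let $\ell_r$ be countably many linear functionals of norm at most $1$ on a real Hilbert space, and let $t_r\ge1$. Assume that $v_1,\dots,v_n$ satisfy
\[
|v_i|^2+\sum_re^{-t_r^2/2}\ell_r(v_i)^2\le1.
\]
Then there are signs such that $|\ell_r(\sum\pm v_i)|\le Ct_r$ for all $r$, with $C$ absolute.
\end{lem}

\begin{proof}
We may assume that the space is finite dimensional. As there are only finitely many choices of signs, we may also assume that there are finitely many functionals, all nonzero.

Let $w(s)=(1-(|s|-1)_+^3)_+^3$. This is an even, log-concave $C^2$ function, equal to $1$ on $[-1,1]$ and positive exactly on $(-2,2)$. With $V=-\log w$, the function $wV''=w'^2/w-w''$ is bounded and vanishes on $[-1,1]$. Consider the even probability density
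\[
p(x)=e^{-U(x)}=Z^{-1}e^{-|x|^2/2}\prod_rw(\ell_r(x)/t_r).
\]
From $\int\partial_v^2p=0$ we get
\begin{equation}\label{eq:Fisher}
\int(\partial_vU)^2p=\int(\partial_v^2U)\,p=|v|^2+\sum_r\frac{\ell_r(v)^2}{t_r^2}\int V''(\ell_r/t_r)\,p.
\end{equation}

The quadratic form $|x|^2-\ell_r(x)^2$ is nonnegative, and marginals of log-concave functions are log-concave \cite{P73}. So the density of $\ell_r$ under $p$ has the form $w(s/t_r)e^{-s^2/2}q(s)$, where $q$ is even and log-concave, and hence non-increasing in $|s|$. Comparing $q(s)$ with $q(t_r)$ gives
\[
\int V''(\ell_r/t_r)\,p\le C\,\frac{\int_{|s|>t_r}e^{-s^2/2}\,ds}{\int_{|s|<t_r}e^{-s^2/2}\,ds}\le Ce^{-t_r^2/2}.
\]
By \eqref{eq:Fisher} and Cauchy--Schwarz, $\int|\partial_{v_i}p|\le C$. Therefore lemma \ref{lem:KL} applies to the vectors $cv_i$ for a small absolute $c$. The mean of $p$ is $0$, and $\{p>0\}$ is the convex set where $|\ell_r|<2t_r$ for all $r$.
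\end{proof}

We now apply this to partial sums. From here on functions may be complex and constants may depend on $M$. For a set $\Lambda$ of indices put $S_\Lambda g=\sum_{n\in\Lambda}\langle g,e_n\rangle e_n$. Let $B_0=\{n:\lambda_n<1\}$, $B_j=\{n:2^{j-1}\le\lambda_n<2^j\}$ and $\Pi_j=S_{B_j}$. We use two known facts. The first is H\"ormander's bound \cite{H68},
\begin{equation}\label{eq:Weyl}
\sum_{\lambda\le\lambda_n\le\lambda+1}|e_n(x)|^2\le C(1+\lambda)^{d-1}\qquad\forall x\in M,\ \lambda\ge0.
\end{equation}
The second is Bernstein's inequality $\|\nabla u\|_\infty\le C2^j\|u\|_\infty$ for $u$ in the range of $\Pi_j$, see \cite{FM10}. On the torus both are classical.

Let $Y_j$ be a maximal $c2^{-j}$-separated subset of $M$, with $c$ small. For $u$ in the range of $\Pi_j$,
\begin{equation}\label{eq:sampling}
\|u\|_\infty\le2\max_{y\in Y_j}|u(y)|,\qquad\sum_{y\in Y_j}|u(y)|^2\le C2^{jd}\|u\|_2^2.
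\end{equation}
The first inequality follows from Bernstein's. For the second, sum the Sobolev inequality $|u(y)|^2\le C\sum_{m\le d}2^{j(d-2m)}\int_{B(y,2^{-j})}|\nabla^mu|^2$ over $y$, and use the elliptic estimate $\|\nabla^mu\|_2\le C2^{jm}\|u\|_2$.

We measure sets of indices by
\[
|\Lambda|_j=\Big(2^{-jd}\max_x\sum_{n\in\Lambda\cap B_j}|e_n(x)|^2\Big)^{1/2}.
\]
By \eqref{eq:Weyl} there is a constant $\kappa\ge3$ with $|\Lambda|_j\le\kappa$ always. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\|(S_\Lambda-S_{\Lambda'})\Pi_jg\|_\infty\le|\Lambda\triangle\Lambda'|_j\,2^{jd/2}\|\Pi_jg\|_2.
\end{equation}

Let $\mathcal F$ be the family of the sets $\{1,\dots,N\}$, $N\ge0$. If $M=\T^d$ and the $e_n$ are the exponentials, add to $\mathcal F$ the rectangles $\{k:|k_a|\le N_a\ \forall a\}$. Let $J(\Lambda)$ be the least $j$ with $B_j\not\subseteq\Lambda$. We need just two properties of $\mathcal F$.
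\begin{itemize}
\item[(F1)] $|\Lambda|_j\le C\min\{1,2^{-(j-J(\Lambda))/2}\}$ for all $\Lambda\in\mathcal F$ and all $j$.
\item[(F2)] For all $j,m\ge0$ there is an $\mathcal N_{j,m}\subset\mathcal F$, containing $\emptyset$ and of size at most $C2^{Cm}$, such that every $\Lambda\in\mathcal F$ has $|\Lambda\triangle\Lambda'|_j\le2^{-m}$ for some $\Lambda'\in\mathcal N_{j,m}$.
\end{itemize}
For (F1), note that an initial segment does not meet $B_j$ when $j>J(\Lambda)$, while a rectangle has a side of length at most $C2^{J(\Lambda)}$. For (F2), if $c4^{-m}2^j\ge1$ then round $\lambda_N$, or each $N_a$, to a multiple of $c4^{-m}2^j$ not exceeding $2^{j+1}$, and use \eqref{eq:Weyl} or count lattice points. Otherwise $\mathcal F$ has at most $C2^{jd}\le C4^{md}$ different traces on $B_j$, and we take one set for each.

\begin{lem}\label{lem:select}
Let $b_j>0$ and put $\|g\|_b^2=\sum_j2^{jd}b_j^{-2}\|\Pi_jg\|_2^2$. Let $X_1,\dots,X_n$ be random elements of $L^2(M)$ with mean zero, such that $\|X_i\|_b\le1$ always. Then one can choose a value $x_i$ of each $X_i$ so that
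\[
\Big\|S_\Lambda\Pi_j\sum_ix_i\Big\|_\infty\le Cb_j|\Lambda|_j^{1/2}\qquad\forall j\ge0,\ \Lambda\in\mathcal F.
\]
\end{lem}

\begin{proof}
Let $\|g\|_*$ be the least number such that $\|S_\Lambda\Pi_jg\|_\infty\le\|g\|_*b_j|\Lambda|_j^{1/2}$ for all $j$ and all $\Lambda\in\mathcal F$. By \eqref{eq:CS}, $\|g\|_*\le C\|g\|_b$. We first show that any finitely many $v_i$ with $\|v_i\|_b\le1$ admit signs with
\begin{equation}\label{eq:signs}
\Big\|\sum\pm v_i\Big\|_*\le C.
\end{equation}

Put $\mathcal N_{j,-1}=\{\emptyset\}$. For $j,m\ge0$, for $y\in Y_j$, and for $\Gamma\in\mathcal N_{j,m}$ and $\Gamma'\in\mathcal N_{j,m-1}$ with $|\Gamma\triangle\Gamma'|_j\le\kappa2^{-m}$, consider the real and imaginary parts of
\[
g\mapsto\frac{2^m}{\kappa b_j}(S_\Gamma-S_{\Gamma'})\Pi_jg(y).
\]
These are our functionals $\ell_r$, and we give them the thresholds $t_r=2^{m/2}$. By \eqref{eq:CS} they have norm at most $1$ with respect to $\|\cdot\|_b$. By \eqref{eq:sampling}, (F2) and orthogonality,
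\[
\sum_re^{-t_r^2/2}\ell_r(g)^2\le C\sum_m2^{Cm}e^{-2^m/2}\sum_j2^{jd}b_j^{-2}\|\Pi_jg\|_2^2\le C\|g\|_b^2.
\]
Lemma \ref{lem:balance} and \eqref{eq:sampling} now give a signed sum $g=\sum\pm v_i$ with
\[
\|(S_\Gamma-S_{\Gamma'})\Pi_jg\|_\infty\le Cb_j2^{-m/2}
\]
for all such $j$, $m$, $\Gamma$ and $\Gamma'$.

Given $\Lambda$ and $j$, let $\Gamma_m=\emptyset$ if $m=-1$ or $|\Lambda|_j\le2^{-m}$. For the other $m$ let $\Gamma_m\in\mathcal N_{j,m}$ be given by (F2). Then $|\Gamma_m\triangle\Gamma_{m-1}|_j\le\kappa2^{-m}$, and $\Gamma_m\cap B_j=\Lambda\cap B_j$ for large $m$. Summing over the $m$ with $2^{-m}<|\Lambda|_j$ proves \eqref{eq:signs}.

To pass from signs to values we use the halving argument of \cite{LSV86}. The average of $2^k$ independent copies of $X_i$ has expected squared $\|\cdot\|_b$-norm at most $2^{-k}$. So for large $k$ we can fix a list of $2^k$ values of each $X_i$, such that the sum $\Sigma$ of the averages of the $n$ lists has $\|\Sigma\|_*\le1$.

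Split each list into pairs $(x,x')$ and apply \eqref{eq:signs} to all the vectors $\frac12(x-x')$. Keep $x$ or $x'$ according to the sign. This halves the lists and changes $\Sigma$ by at most $C2^{1-k}$ in the norm $\|\cdot\|_*$. After $k$ halvings each list is a single value, and $\Sigma$ has changed by at most $2C$ in total.
\end{proof}

\section{Random diffeomorphisms}\label{sec:random}

Let $L=(1-\Delta)^d$ and $\|g\|_W=\|Lg\|_2$. This norm is equivalent to the Sobolev norm of order $2d$. We construct one scale of our random map. It consists of vortices of size $\rho$, each moving points by about $\sigma\rho$.

\begin{lem}\label{lem:vortex}
There are $\rho_0>0$ and $\theta\in(0,1)$, depending only on $M$, with the following property. Let $\rho\le\rho_0$, $\sigma\le1$ and $\delta=\sigma\rho$. Then there are a $\rho$-separated set $\{y_i\}\subset M$, independent random variables $\xi_i$, and a smooth volume-preserving diffeomorphism $\phi$ determined by them, such that:
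\begin{enumerate}
\item Always $\dist(\phi(x),x)\le C\delta$, and $\phi^{\pm1}$ are within $C\sigma$ of the identity in $C^1$. In particular their Lipschitz constants are at most $1+C\sigma$.
\item $\phi(x)$ depends only on the $\xi_i$ with $\dist(x,y_i)<C_2\rho$.
\item The operator $Pg=\E(g\circ\phi)$ satisfies $\|Pg\|_W\le(1+C\delta)\|g\|_W$.
\item $P=K+R$, where $\|Kg\|_W\le C\delta^{-2d}\|g\|_2$ and $\|Rg\|_2\le\theta\|g\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $M$ by finitely many charts in which the volume is Lebesgue measure. (Given any chart, replace its first coordinate by the integral of the volume density along that coordinate.) Let $(\chi_a)$ be a subordinate smooth partition of unity. Fix a smooth probability density $\beta$ supported in the unit ball of $\R^d$, and a smooth $\zeta$ supported in $B(0,3)$ and equal to $1$ on $B(0,2)$.

For $|v|\le1$ the vector field with components
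\[
\frac1{d-1}\sum_l\partial_l\big(\zeta(x)(v_kx_l-v_lx_k)\big),\qquad k=1,\dots,d,
\]
is divergence free and equals $v$ on $B(0,2)$. Let $\psi_v$ be its flow at time $\sigma$, so that $\psi_v(w)=w+\sigma v$ for $|w|\le1$. For $z\in\operatorname{supp}\chi_a$ define, in the chart $a$, the \emph{vortex}
\[
T_{a,z,v}(x)=z+\rho\psi_v((x-z)/\rho).
\]
It extends by the identity to a volume-preserving diffeomorphism of $M$. We call the coordinate ball $|x-z|\le\rho$ its \emph{core}.

Let $\{y_i\}$ be a maximal $\rho$-separated set, and partition $M$ into Borel sets with $B(y_i,\rho/2)\subseteq M_i\subseteq B(y_i,\rho)$. A vortex centred in $M_i$ is supported in $B(y_i,C_3\rho)$. Call $i\ne i'$ neighbours if $\dist(y_i,y_{i'})\le2C_3\rho$. The number $n_i$ of neighbours of $i$ is bounded.

The variable $\xi_i$ consists of four independent items:
\begin{itemize}
\item a fair coin;
\item a coin with probability $\gamma2^{n_i+1}\rho^{-d}\operatorname{vol}(M_i)$ of heads, where $\gamma>0$ is a constant small enough to make this at most $1$;
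\item a uniform point $z_i\in M_i$, together with an index $a_i$ which equals $a$ with probability $\chi_a(z_i)$;
\item a vector $v_i$ with density $\beta$.
\end{itemize}
Call $i$ active if both its coins show heads and the fair coins of all its neighbours show tails. This has probability exactly $\gamma\rho^{-d}\operatorname{vol}(M_i)$. The vortices $T_{a_i,z_i,v_i}$ of the active $i$ have disjoint supports, and $\phi$ is their composition. Claims (1) and (2) are clear.

The role of the second coin is that the partition disappears from the expectation:
\[
Pg=g+\gamma\rho^{-d}\sum_a\iint\chi_a(z)\beta(v)\,(g\circ T_{a,z,v}-g)\,dz\,dv.
\]
Substituting $z=x-\rho w$, the $a$-th term becomes
\[
\gamma\iint_{|w|\le3}\chi_a(x-\rho w)\beta(v)\big[g\big(x+\rho(\psi_v(w)-w)\big)-g(x)\big]\,dw\,dv.
\]
So $P-I$ is an integral, of bounded total mass, of operators $Dg(x)=\chi(x)[g(x+y)-g(x)]$. Here $|y|\le C\delta$, and each derivative of $\chi$ is bounded independently of $\rho$ and $\sigma$.

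Write $L=\sum c_\alpha\partial^\alpha$ in the chart. Then
\[
(LD-DL)g=[L,\chi]\big(g(\cdot+y)-g\big)+\chi\sum_\alpha\big(c_\alpha-c_\alpha(\cdot+y)\big)\,\partial^\alpha g(\cdot+y).
\]
The commutator $[L,\chi]$ has order $2d-1$, so both terms have $L^2$ norm at most $C\delta\|g\|_W$. Hence $\|LPg-PLg\|_2\le C\delta\|g\|_W$. Since $\phi$ preserves volume, $P$ is a contraction of $L^2$, and (3) follows.

For (4) let $\Omega_x$ be the event that $x$ lies in the core of an active vortex, and put
\[
Kg(x)=\E\big[g(\phi(x))\mathbf 1_{\Omega_x}\big]=\sum_ak_a(x)\int\beta(v)g(x+\delta v)\,dv,
\]
where $k_a(x)=\gamma\int_{|w|\le1}\chi_a(x-\rho w)\,dw$ and each term is written in its own chart. Each term is a smooth function times a mollification at scale $\delta$, which gives the bound for $K$.

If $\rho_0$ is small then $\mathbb P(\Omega_x)=\sum_ak_a(x)\ge c>0$. So by Cauchy--Schwarz $R=P-K$ satisfies $|Rg(x)|^2\le(1-c)\,\E|g(\phi(x))|^2$. Integrating over $x$ gives the bound for $R$.
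\end{proof}

Fix $q\in(0,1)$ with $q^{2d}>\theta$, and put $\delta_k=q^k$. Let $\sigma_k\to0$ be a sequence with $\sigma_k\ge\delta_k^{1/2}$, to be specified later. For $k\ge k_0$, with $k_0$ large, let $\phi_k$ be independent random diffeomorphisms given by lemma \ref{lem:vortex} with $\sigma=\sigma_k$ and $\rho=\rho_k=\delta_k/\sigma_k$. Put
\[
H_k=\phi_{k_0}\circ\dots\circ\phi_{k-1},\qquad L_k=\prod_{k_0\le l<k}(1+C\sigma_l).
\]
Then $L_k$ bounds the Lipschitz constants of $H_k^{\pm1}$, and $L_k=\delta_k^{-o(1)}$. Increasing $k_0$ we may assume that always
\begin{equation}\label{eq:displace}
\dist(H_k(\phi_k(x)),H_k(x))\le CL_k\delta_k\le\delta_k^{1/2}.
\end{equation}

\begin{lem}\label{lem:limit}
For every realisation, $\Psi_k=\lim_{n\to\infty}\phi_k\circ\dots\circ\phi_n$ is a volume-preserving homeomorphism which moves points by at most $C\delta_k$. The map $h=\Psi_{k_0}$ and its inverse are H\"older of every order less than $1$. If $\sum\sigma_k<\infty$ then $h$ is a $C^1$ diffeomorphism.
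\end{lem}

\begin{proof}
Appending $\phi_n$ changes the composition by at most $CL_n\delta_n$ and its inverse by at most $C\delta_n$. Both are summable, which proves the first claim. Since $h=H_k\circ\Psi_k$, the inequality $\dist(x,y)\le\delta_k$ implies $\dist(h^{\pm1}(x),h^{\pm1}(y))\le CL_k\delta_k$. This proves the second.

If $\sum\sigma_k<\infty$ then $L_k$ is bounded and $h$ is Lipschitz. Embed $M$ in a Euclidean space. From $H_{k+1}^{-1}=\phi_k^{-1}\circ H_k^{-1}$ we get $\|H_{k+1}^{-1}-H_k^{-1}\|_{C^1}\le C\sigma_kL_k$. So $h^{-1}$ is a $C^1$ map with a Lipschitz inverse, and hence a $C^1$ diffeomorphism.
\end{proof}

Let $E_kg=\E(g\circ\Psi_k)$, and let $P_k$, $K_k$, $R_k$ be the operators of lemma \ref{lem:vortex} for $\phi_k$. Then $E_k$ is a contraction of $L^2$ and $E_k=E_{k+1}P_k$. Put
\[
\mu_{jk}=\min\{2^j\delta_k,(2^j\delta_k)^{-1}\}^{1/2}.
\]

\begin{lem}\label{lem:smooth}
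For all $g\in L^2(M)$ and all $j$ and $k$,
\[
2^{jd/2}\|\Pi_jE_kg\|_2\le C\mu_{jk}^2\,\delta_k^{-d/2}\|g\|_2.
\]
\end{lem}

\begin{proof}
We may assume that $g$ is continuous, so that $E_kg=\lim_nP_n\cdots P_kg$ uniformly. Expand
\[
P_n\cdots P_kg=\sum_{l=k}^nP_n\cdots P_{l+1}K_lR_{l-1}\cdots R_kg+R_n\cdots R_kg.
\]
The last term tends to $0$ in $L^2$. By lemma \ref{lem:vortex} and the choice of $q$, the sum has $W$-norm at most
\[
C\sum_{l\ge k}\delta_l^{-2d}\theta^{l-k}\|g\|_2\le C\delta_k^{-2d}\|g\|_2.
\]
Hence $\|\Pi_jE_kg\|_2\le C\min\{1,(2^j\delta_k)^{-2d}\}\|g\|_2$. As $d\ge2$, this implies the claim.
\end{proof}

\section{Removing the randomness}\label{sec:remove}

We may assume that $f$ is not constant. Put
\[
\omega_k=\omega_f(\delta_k^{1/2}),\qquad\eps_k=\omega_k\sigma_k^{-d/2}.
\]
We choose $\sigma_k$ so that $\eps_k\to0$. In general $\sigma_k=\max\{\omega_k^{1/d},\delta_k^{1/2}\}$ will do. Under the integral condition of theorem \ref{thm:U} we have $\sum\omega_k^{2/d}<\infty$. In that case we take $\sigma_k=\max\{a_k\omega_k^{2/d},\delta_k^{1/2}\}$, with $a_k\to\infty$ so slowly that $\sum\sigma_k<\infty$.

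Once $\phi_{k_0},\dots,\phi_{k-1}$ have been fixed, the expectation of $f\circ h$ over the remaining randomness is
\[
F_k=E_k(f\circ H_k).
\]

\begin{lem}\label{lem:main}
For any values of $\phi_{k_0},\dots,\phi_{k-1}$ there is a value of $\phi_k$ such that $D_k=F_{k+1}-F_k$ satisfies
\begin{equation}\label{eq:main}
\|S_\Lambda\Pi_jD_k\|_\infty\le C\eps_k\mu_{jk}|\Lambda|_j^{1/2}\qquad\forall j\ge0,\ \Lambda\in\mathcal F.
\end{equation}
\end{lem}

\begin{proof}
Let $g=f\circ H_k$, so that $D_k=E_{k+1}(g\circ\phi_k-P_kg)$. By \eqref{eq:displace}, $|g\circ\phi_k-g|\le\omega_k$ always. Let $y_i$ and $\xi_i$ be as in lemma \ref{lem:vortex} for $\phi_k$. Colour the indices $i$ with a bounded number $N$ of colours, so that balls $B(y_i,C_2\rho_k)$ of the same colour are disjoint. We fix the $\xi_i$ one colour at a time. Let $g_c$ be the average of $g\circ\phi_k$ over the variables of colours greater than $c$. Thus $g_0=P_kg$ and $g_N=g\circ\phi_k$.

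Suppose that the colours below $c$ have been fixed. By clause (2) of lemma \ref{lem:vortex},
\[
g_c-g_{c-1}=\sum_{i\text{ of colour }c}Z_i,
\]
where $Z_i$ is supported in $B(y_i,C_2\rho_k)$, depends on $\xi_i$ alone, has mean zero and is bounded by $2\omega_k$. So $\|Z_i\|_2\le C\omega_k\rho_k^{d/2}$, and lemma \ref{lem:smooth} gives
\[
2^{jd/2}\|\Pi_jE_{k+1}Z_i\|_2\le C\eps_k\mu_{jk}^2.
\]
Since $\sum_j\mu_{jk}^2\le C$, lemma \ref{lem:select} applies to $X_i=E_{k+1}Z_i$ with $b_j=C\eps_k\mu_{jk}$. It gives values of the $\xi_i$ of colour $c$ for which $E_{k+1}(g_c-g_{c-1})$ obeys the bound \eqref{eq:main}. Now sum over the colours.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:U}]
Fix $\phi_{k_0},\phi_{k_0+1},\dots$ successively by lemma \ref{lem:main}. By lemma \ref{lem:limit}, $h=\lim H_k$ preserves volume and has the stated regularity. The value $F_k(x)$ is an average of $f\circ H_k$ over $B(x,C\delta_k)$, so $F_k\to F\coloneqq f\circ h$ uniformly. We show that $\|S_\Lambda F-F\|_\infty\to0$ when $\Lambda\in\mathcal F$ and $J=J(\Lambda)\to\infty$. This covers all the partial sums in the theorem.

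By lemma \ref{lem:smooth} and \eqref{eq:CS}, the series $\sum_j2^{jd/2}\|\Pi_jF_k\|_2$ converges, and $F_k=\sum_j\Pi_jF_k$ uniformly. In particular $\|S_\Lambda F_{k_0}-F_{k_0}\|_\infty\to0$ as $J\to\infty$. Taking in \eqref{eq:main} a set which contains $B_j$, we also have $\|\Pi_jD_k\|_\infty\le C\eps_k\mu_{jk}$.

Let $m$ be the least $k\ge k_0$ with $2^J\delta_k\le1$. Then
\[
S_\Lambda F-F_m=(S_\Lambda F_{k_0}-F_{k_0})+\sum_{k<m}(S_\Lambda D_k-D_k)+\sum_{k\ge m}S_\Lambda D_k.
\]
For $k<m$ only the blocks $j\ge J$ contribute, so
\[
\|S_\Lambda D_k-D_k\|_\infty\le C\eps_k\sum_{j\ge J}\mu_{jk}\le C\eps_k\mu_{Jk}.
\]
For $k\ge m$ we use \eqref{eq:main}, (F1) and $\mu_{jk}\le(2^j\delta_k)^{1/8}$ to get
\[
\|S_\Lambda D_k\|_\infty\le C\eps_k\sum_j(2^j\delta_k)^{1/8}\min\{1,2^{-(j-J)/4}\}\le C\eps_k\mu_{Jk}^{1/4}.
\]
Altogether,
\[
\|S_\Lambda F-F\|_\infty\le\|F_m-F\|_\infty+\|S_\Lambda F_{k_0}-F_{k_0}\|_\infty+C\sum_k\eps_k\mu_{Jk}^{1/4}.
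\]
The first two terms tend to $0$ as $J\to\infty$. The weights $\mu_{Jk}^{1/4}$ have a bounded sum over $k$, and each of them tends to $0$ as $J\to\infty$. Since $\eps_k\to0$, the third term tends to $0$ as well.
\end{proof}

\end{document}
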